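\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{examplecont}[1]{\par\medskip\noindent\textit{#1.}\enspace\ignorespaces}{\par\medskip}

\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\ba}{\mathbf{a}}
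\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\title{Correlated Random Coefficients\\ with Fewer Periods than Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear panels in which all $q$ coefficients vary across units and may be correlated with the regressors, while the number of periods $T$ is smaller than $q$.
Suppose observations are i.i.d.\ given an unrestricted individual effect, coefficient vectors lie in the unit ball, and unit-level second-moment matrices have eigenvalues in $[1/\kappa,1]$.
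The worst-case half-width of the identified set for a mean coefficient is then exactly $1/C_T\big((\kappa+1)/(\kappa-1)\big)$, where $C_T$ is the Chebyshev polynomial.
This value decays exponentially in $T$ and does not depend on $q$.
With continuous regressors it is exact for every $T<q$ and drops to zero at $T=q$, and for $q>3T$ its exponent cannot be improved even for Gaussian regressors.
Moments of every fixed order obey the same exponential rate, and the distribution of a coefficient is determined to Wasserstein accuracy of exact order $1/T$.
Under geometric mixing, the worst-case width for the mean vanishes if and only if $T/\log q\to\infty$.
We determine the logarithm of the minimax risk to first order, uniformly over $T\le q$.
Finally, with continuous regressors and arbitrary serial dependence, conditional coefficient moments are point identified as long as they contain no interaction among all $T$ periods.
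\end{abstract}

\noindent\textbf{Keywords:} correlated random coefficients; average partial effects; panel data; partial identification; minimax estimation.\\
\textbf{JEL codes:} C13, C14, C23.

\section{Introduction}\label{sec:intro}

Individuals who respond differently to a regressor often also choose different values of it, and a main reason for collecting panel data is to allow for this correlation.
We ask what a linear panel reveals about correlated random coefficients when each unit is observed for fewer periods than it has coefficients.

Existing theory treats the two difficulties separately.
With at least as many periods $T$ as coefficients $q$, each unit has its own regression, and the average coefficient can be identified under arbitrary correlation (Chamberlain, 1992; Graham and Powell, 2012).
With $T<q$, Botosaru and Powell (2026a) characterize identification of coefficient moments, but require those moments to be the same at every regressor history.
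If $T<q$ and nothing is assumed, the component of the coefficient vector orthogonal to a unit's regressors can be changed freely.
It is therefore natural to expect that allowing for correlation costs one period per coefficient.
We show that far fewer periods suffice, and we determine how many.

Our first result concerns a fixed-effects model.
Each unit has its own coefficient vector and its own regressor distribution, the two may be related in any way, and periods are independent draws given both.
Within-unit variation is measured by a bound $\kappa$ on the spread of the eigenvalues of the unit-level second-moment matrices.
We compute the worst-case width of the identified set for a mean coefficient exactly.
It decreases exponentially in $T$ and is the same for every number of coefficients.
For example, when $\kappa=2$, four periods determine the mean coefficient vector to within $1/577$ of the bound on the coefficients, whether there are five coefficients or five thousand.
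With continuous regressors the formula remains exact up to $T=q-1$, and the width is zero from $T=q$ onward.
The familiar order condition thus removes a remainder that is already exponentially small.

One might suspect that the remainder is due to units whose regressors rarely move.
It is not.
For $q>3T$ we construct observationally equivalent populations with no error term and Gaussian regressors whose means differ by the worst-case width divided by $3T+1$.
The construction rests on an exact identity for weighted sums of Wishart matrices.

The same exponential rate governs variances, covariances, and all moments of fixed order.
The distribution of a coefficient is learned more slowly: the worst-case Wasserstein diameter of its identified set has order $\sqrt\kappa/T$, again for every $q$.
The number of coefficients does matter when regressors are serially dependent, but only through its logarithm.
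Under geometric mixing, the worst-case width for the mean tends to zero exactly when $T/\log q$ diverges.

The remaining cost of a large $q$ is paid in the number of units.
For fixed $T$ and $q$, our bounds are estimated by a sample mean.
Letting all three dimensions vary with $T\le q$, we obtain the minimax risk up to a factor $1+o(1)$ in its exponent.
Uniformly consistent estimation is possible if and only if both $T$ and $\log N/\log(2q/T)$ diverge.

Two further results relax the assumptions on the regressors.
The first drops the lower eigenvalue bound and gives an interval whose width is itself identified.
The second allows arbitrary serial dependence and instead restricts how the coefficients depend on the regressor history.
With continuous regressors, conditional moments of any order are point identified if they are sums of unknown functions each of which omits at least one period.
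Moment homogeneity is the special case in which these functions are constant.

\subsection{Related literature}\label{sec:literature}

Our starting point is Botosaru and Powell (2026a).
Under moment homogeneity, they show that moments of order $r$ are identified exactly when no nonzero form of degree $r$ vanishes on the row spaces of the regressor histories.
They also discuss dependence through known functions of the regressors or through an observed control variable.
In our fixed-effects model the control is unobserved and may be infinite dimensional.
That model restricts the dynamics of the regressors, which theirs does not, so neither contains the other.
Theorem~\ref{thm:interaction} uses their support condition and extends its sufficiency, on product supports, to nonparametric dependence on the history.

Work that leaves the correlation unrestricted has concentrated on $T\ge q$.
Chamberlain (1992) and Arellano and Bonhomme (2012) treat $T>q$.
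Graham and Powell (2012) and Chen, Jin, and Ren (2026) treat $T=q$.
Botosaru and Powell (2026b) identify coefficient densities when the number of correlated coefficients is at most $T$.
Lee (2026) characterizes identified sets with predetermined regressors.
Other approaches identify effects for stayers (Hoderlein and White, 2012) or restrict the dependence on the history (Mundlak, 1978; Chamberlain, 1982; Altonji and Matzkin, 2005).
Chernozhukov, Deaner, Gao, Hausman, and Newey (2026) average unit-level ridge regressions and correct their bias.
To our knowledge, the size of the identified set with $T<q$ and unrestricted individual effects has not previously been determined.

Exponentially small errors in $T$ have appeared in other panel problems.
Chernozhukov, Fern\'andez-Val, Hahn, and Newey (2013) obtain them for discrete regressors; see also Beyhum, Dhaene, Pakel, and Weidner (2026) for nonlinear models.
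Davezies, D'Haultf{\oe}uille, and Laage (2021) use best polynomial approximation in the logit model, and Lee and Weidner (2021) use polynomials in an unknown propensity score.
Our running example is a scalar problem of the latter type.

The ingredients of our upper bounds are also known.
Products of independent observations estimate polynomials in a second-moment matrix without bias.
This idea underlies Robins, Li, Tchetgen Tchetgen, and van der Vaart (2008), and Bonhomme, Jochmans, Newey, and Weidner (2026) apply it to heterogeneous coefficients.
Closest in method are Kong and Valiant (2018), who combine it with polynomial approximation to estimate explained variance in a single regression with fewer observations than regressors.
Chebyshev step sizes are classical for linear systems (Young, 1953).
Tian, Kong, and Valiant (2017) obtain a $1/T$ Wasserstein rate for binomial mixtures.
Jain, Sen, Kong, Das, and Orlitsky (2023) recover regressions from small batches for subpopulations that make up a substantial fraction of the data, whereas we allow a continuum of types.
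What we add is that no other feature of the data improves on the polynomial bounds in the worst case, even with continuous regressors and no errors, together with the matching results for distributions, serial dependence, and estimation.

Section~\ref{sec:model} sets out the model and the polynomial moment representation.
Section~\ref{sec:identification} contains the main identification results, and Section~\ref{sec:estimation} turns to estimation.
Sections~\ref{sec:failure} and~\ref{sec:point} give the two relaxations.
Section~\ref{sec:discussion} describes the limits of the analysis.
All proofs are in the appendix.

\section{Model and Moment Representation}\label{sec:model}

\subsection{Correlated random coefficient system}

For each unit we observe $\bY=(Y_1,\ldots,Y_T)'$ and the $T\times q$ matrix $\bW$ with rows $\bW_t'$, where
\begin{equation}\label{eq:model}
Y_t=\bW_t'\bD+\varepsilon_t,\qquad t=1,\ldots,T.
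\end{equation}
The unit has an unobserved individual effect $A$, of any dimension, and $\bD$ is a function of $A$.
Write $\bM_t=\bW_t\bW_t'$ and $\bmu=\E[\bD]$.
The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector, the operator norm of a matrix, and the total variation of a signed measure.
Throughout, $\ba$ is a fixed unit vector.

\begin{assumption}[Structural equation]\label{ass:model}
Equation \eqref{eq:model} holds, $\|\bD\|\le1$, and for every $t$,
\[
\E[\varepsilon_t\mid A,\bW_1,\ldots,\bW_t]=0,
\qquad
\E[\varepsilon_t^2\mid A,\bW_1,\ldots,\bW_t]\le1.
\]
\end{assumption}

\begin{assumption}[Within-unit variation]\label{ass:eig}
For a constant $\kappa>1$ and $\lambda=1/\kappa$, the matrices $\bSig_t=\E[\bM_t\mid A]$ satisfy $\lambda\bI\preceq\bSig_t\preceq\bI$.
\end{assumption}

\begin{assumption}[Conditional independence]\label{ass:iid}
Given $A$, the pairs $(\bW_t,\varepsilon_t)$ are i.i.d.\ over $t$.
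\end{assumption}

Under Assumption~\ref{ass:iid} we write $\bSig$ for $\bSig_t$.
This matrix is random and unknown, and it may be related to $\bD$ in any way.
Apart from the eigenvalue bounds, the whole distribution of $\bW_t$ is a fixed effect.
Assumption~\ref{ass:iid} is relaxed in Section~\ref{sec:mixing} and Assumption~\ref{ass:eig} in Section~\ref{sec:failure}.

\begin{remark}[Scale, intercepts, and levels]\label{rem:scale}
The unit bounds fix the scale.
Without the restriction $\|\bD\|\le1$, our upper bounds on the identified set for $\bmu$ hold after multiplication by any bound on $\E\|\bD\|$, and the data supply one, since $\E\|\bD\|^2\le\kappa\E[Y_t^2]$.
If $Y_t=\alpha(A)+\bX_t'\bD+\varepsilon_t$, differencing within disjoint pairs of periods gives \eqref{eq:model} with $\lfloor T/2\rfloor$ periods and $\bW_t=(\bX_{2t}-\bX_{2t-1})/\sqrt2$.
Then $\bSig$ is the within-unit covariance matrix, and neither the intercept nor the unit's regressor means are restricted.
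\end{remark}

A \emph{structure} is a joint distribution of $(A,\bD,\bW,\bY)$, and a \emph{model} is a set of structures.
Two structures are \emph{observationally equivalent} if they give the same distribution of $(\bY,\bW)$.

\begin{definition}[Worst-case width]
For a scalar parameter $\theta$ and a model $\cM$, let $\Delta(\theta;\cM)$ be the supremum of $|\theta(F)-\theta(F')|$ over observationally equivalent $F,F'\in\cM$.
\end{definition}

Thus $\Delta$ is the largest diameter of the sharp identified set, taken relative to the full distribution of the data.

\subsection{Polynomial moment representation}

For periods $t_1<\cdots<t_k$ and constants $\gamma_1,\ldots,\gamma_k$, put $\bPi_0=\bI$ and
\begin{equation}\label{eq:Phi}
\bPi_j=(\bI-\gamma_1\bM_{t_1})\cdots(\bI-\gamma_j\bM_{t_j}),
\qquad
\bPhi=\sum_{j=1}^k\gamma_j\bPi_{j-1}\bW_{t_j}Y_{t_j}.
\end{equation}

\begin{lemma}[Polynomial moment representation]\label{lem:rep}
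Maintain Assumption~\ref{ass:model}.
\begin{enumerate}[label=(\roman*)]
\item If the regressors are bounded, or are independent over time given $A$ with $\bSig_t\preceq\bI$, then
\begin{equation}\label{eq:rep}
\E[\bPhi\mid A]=\bD-\E[\bPi_k\mid A]\,\bD.
\end{equation}
\item Suppose Assumption~\ref{ass:iid} holds and $\bSig\preceq\bI$.
If the polynomials $v_1,\ldots,v_r$ vanish at zero and their degrees sum to at most $T$, then $\E\big[\prod_{i=1}^r\ba_i'v_i(\bSig)\bD\big]$ is point identified for all vectors $\ba_1,\ldots,\ba_r$.
\end{enumerate}
\end{lemma}

The matrix $\bPi_k$ is the identity on $\ker\bW$, so it is never small when $T<q$.
Its conditional expectation can nevertheless be small.
Under Assumption~\ref{ass:iid} it equals $\prod_j(\bI-\gamma_j\bSig)$, a polynomial in $\bSig$ whose roots we are free to choose.

Let $C_k$ be the Chebyshev polynomial, $C_k(\cos\vartheta)=\cos k\vartheta$, and define
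\begin{equation}\label{eq:delta}
\rho=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},
\qquad
\delta_k=\frac{1}{C_k\big(\frac{\kappa+1}{\kappa-1}\big)}=\frac{2}{\rho^k+\rho^{-k}},
\qquad
u_k(x)=\delta_k\,C_k\Big(\frac{1+\lambda-2x}{1-\lambda}\Big).
\end{equation}
Then $\rho^k\le\delta_k\le2\rho^k$ and $u_k(0)=1$.
On $[\lambda,1]$, the polynomial $u_k$ has $k$ roots and is bounded in absolute value by $\delta_k$.
The lower bounds use the classical dual of this fact.

\begin{lemma}[Chebyshev weights]\label{lem:weights}
For every $k\ge1$ there are points $x_0<\cdots<x_k$ in $[\lambda,1]$ and weights $\alpha_0,\ldots,\alpha_k$ such that $\sum_j|\alpha_j|=1$ and
\begin{equation}\label{eq:weights}
\sum_{j=0}^k\alpha_jf(x_j)=\delta_kf(0)
\end{equation}
for every polynomial $f$ of degree at most $k$.
\end{lemma}

\subsection{A running example}

\begin{example}[A treatment with unit-specific frequency]\label{ex:run}
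Fix $m\in\{1,q\}$ and let $A=(x,d)\in[\lambda,1]\times[-1,1]$.
Given $A$, let $H_t$ be i.i.d.\ Bernoulli with probability $x/m$.
Let $\bZ_t$ have $q-1$ independent entries equal to $\pm1$ with equal probability, independently over time and of everything else.
Set
\[
\bW_t=(\sqrt m\,H_t,\bZ_t')',\qquad \bD=d\,\be_1,\qquad\varepsilon_t=0.
\]
Then $\bSig=\diag(x,1,\ldots,1)$ and $\|\bW_t\|^2\le2q$.
The effect $d$ is observed for units that are treated at least once.
The data therefore reveal $\E[d\,x^k]$ for $k=1,\ldots,T$, while the parameter of interest corresponds to $k=0$.
\end{example}

\section{Identification}\label{sec:identification}

Let $\cM$ be the model defined by Assumptions~\ref{ass:model}--\ref{ass:iid}.
Let $\cM_c\subset\cM$ be the submodel in which $\bW_t$ has a Lebesgue density given $A$.
Let $\cM_G\subset\cM_c$ be the submodel in which $\bW_t\mid A\sim N(0,\bSig)$ and $\varepsilon_t=0$.

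\subsection{The mean coefficient}

Write $\bPhi_T$ for the statistic \eqref{eq:Phi} that uses all $T$ periods, with the $\gamma_j$ equal to the reciprocals of the roots of $u_T$.

\begin{theorem}[Exact width of the identified set]\label{thm:main}
For all $T,q\ge1$, every structure in $\cM$ satisfies
\begin{equation}\label{eq:ball}
\big\|\bmu-\E[\bPhi_T]\big\|\le\delta_T.
\end{equation}
Moreover,
\begin{equation}\label{eq:exact}
\Delta(\ba'\bmu;\cM)=2\delta_T,
\qquad
\Delta(\ba'\bmu;\cM_c)=
\begin{cases}
2\delta_T,&T<q,\\
0,&T\ge q.
\end{cases}
\end{equation}
These values are unchanged if one also imposes $\varepsilon_t=0$.
\end{theorem}

The first equality in \eqref{eq:exact} is attained in Example~\ref{ex:run}, where some units are never treated.
The second is harder, because in $\cM_c$ every regressor matrix has full rank and there are no stayers.
Small perturbations of the example make two populations nearly equivalent for any $T$.
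The proof shows that they can be made exactly equivalent, at negligible cost, whenever $T<q$.

\begin{corollary}[Required number of periods]\label{cor:periods}
For $\epsilon\in(0,1)$, the smallest $T$ for which $\Delta(\ba'\bmu;\cM_c)\le2\epsilon$ is
\[
\min\left\{q,\ \left\lceil\frac{\arcosh(1/\epsilon)}{\log(1/\rho)}\right\rceil\right\}.
\]
It is at most $\lceil\frac12\sqrt\kappa\log(2/\epsilon)\rceil$ for every $q$.
\end{corollary}

Some values of the half-width $\delta_T$ are as follows.
\begin{center}
\small
\begin{tabular}{@{}lccccc@{}}
\toprule
&$T=2$&$T=3$&$T=4$&$T=5$&$T=8$\\
\midrule
$\kappa=2$&0.059&0.010&0.0017&0.0003&$<10^{-5}$\\
$\kappa=4$&0.220&0.074&0.025&0.008&0.0003\\
$\kappa=9$&0.471&0.246&0.125&0.062&0.008\\
\bottomrule
\end{tabular}
\end{center}

The least favorable regressor densities in Theorem~\ref{thm:main} are highly concentrated.
The next result shows that the exponential rate does not depend on this feature.

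\begin{theorem}[Gaussian regressors]\label{thm:gauss}
If $q\ge3T+1$, then
\[
\frac{2\delta_T}{3T+1}\le\Delta(\ba'\bmu;\cM_G)\le2\delta_T.
\]
\end{theorem}

In Example~\ref{ex:run}, the likelihood is a polynomial of degree $T$ in $x$, which explains why polynomials of degree $T$ are optimal.
A Gaussian likelihood is not a polynomial in $\bSig$.
The proof instead starts from a list containing three copies of each of $T+1$ eigenvalues and deletes two copies of one of them.
After a random rotation, the information about coefficients along the remaining eigenvector depends on its eigenvalue $x$ only through $x\adj(\bI_T+xs)$, where $s$ is the argument of a Laplace transform.
This is again a polynomial of degree $T$ that vanishes at zero.

\subsection{Higher moments and distributions}

Let $\Delta_W$ be the supremum, over observationally equivalent pairs in $\cM$, of the Wasserstein-1 distance between the two distributions of $\ba'\bD$.

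\begin{theorem}[Moments and distributions]\label{thm:dist}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each $r\ge1$ there is a constant $C$, depending only on $r$ and $\kappa$, such that for all unit vectors $\ba_1,\ldots,\ba_r$,
\[
\Delta\Big(\E\prod_{i=1}^r\ba_i'\bD;\cM\Big)\le CT^{r-1}\rho^T.
\]
If $\ba_1=\cdots=\ba_r$, the left-hand side is at least $\rho^T$.
\item There are absolute constants $c,C>0$ such that, for all $\kappa\ge2$ and $T,q\ge1$,
\[
c\min\{1,\sqrt\kappa/T\}\le\Delta_W\le C\min\{1,\sqrt\kappa/T\}.
\]
\end{enumerate}
\end{theorem}

The upper bounds use outcomes from distinct periods only.
They therefore require no higher moments of the errors, and the error distribution may differ across units.

\subsection{Serially dependent regressors}\label{sec:mixing}

We now drop Assumption~\ref{ass:iid}.
Assumption~\ref{ass:model} then permits past outcomes to affect future regressors.
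We impose a bound that holds whenever each regressor is at most $\sqrt2$ in absolute value.

\begin{assumption}[Bounded regressors]\label{ass:bounded}
$\|\bW_t\|^2\le2q$ for every $t$.
\end{assumption}

Given $A$, consider the joint distribution of $(\bW_s)_{s\le t}$ and $(\bW_s)_{s\ge t+g}$ and the product of its two marginals.
Let $\beta_A(g)$ be the supremum, over $t$ and over events, of the difference between the probabilities they assign.
For $\tau>0$, let $\cM_\tau$ be the model defined by Assumptions~\ref{ass:model}, \ref{ass:eig}, and \ref{ass:bounded} together with $\beta_A(g)\le e^{-g/\tau}$ for all $g\ge1$.
Stationarity is not required.

\begin{theorem}[The logarithmic threshold]\label{thm:mixing}
Let $L=T/\log q$ and $\varphi=L/\log(2+L)$.
There are constants $c,C>0$, depending only on $\kappa$ and $\tau$, such that
\begin{align}
\Delta(\ba'\bmu;\cM_\tau)&\le Ce^{-c\varphi}&&\text{for all }q\ge2\text{ and }T\ge1,\label{eq:mixup}\\
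\Delta(\ba'\bmu;\cM_\tau)&\ge ce^{-C\varphi}&&\text{for }q\ge16\text{ and }T\le\sqrt q.\label{eq:mixlow}
\end{align}
Along any sequence of pairs $(T,q)$ with $q\ge2$, the width tends to zero if and only if $T/\log q\to\infty$.
\end{theorem}

For the upper bound, $\bPhi$ is computed on periods arranged like a Cantor set, a blocking device used by Merlev\`ede, Peligrad, and Rio (2009) for concentration inequalities.

\begin{examplecont}{Example~\ref{ex:run} (continued: why $\log q$ appears)}
Take $m=q$.
The data are informative about $x$ among treated units through repeated treatments, and a repetition at two given dates has probability of order $q^{-2}$.
Ruling out repetitions within a multiple of $\log q$ periods therefore changes the process too little to violate geometric mixing.
In a panel shorter than that, the information is lost.
\end{examplecont}

\section{Estimation and inference}\label{sec:estimation}

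Suppose $N$ units are drawn independently from a structure satisfying Assumptions~\ref{ass:model}--\ref{ass:bounded}.
For fixed $T$ and $q$, the statistic $\ba'\bPhi_T$ has finite variance.
Let $\widehat\theta$ and $\widehat s$ be its sample mean and standard deviation.
By \eqref{eq:ball} and the central limit theorem, the interval
\[
\widehat\theta\pm\big(\delta_T+z_{1-\alpha/2}\,\widehat s/\sqrt N\big)
\]
contains the identified set for $\ba'\bmu$ with asymptotic probability at least $1-\alpha$.
Its limiting length cannot be improved uniformly.
The proof of Theorem~\ref{thm:main} gives equivalent structures with means $\pm\delta_T$, and an interval with coverage $1-\alpha$ under both contains both values with probability at least $1-2\alpha$.

The variance of $\bPhi_T$ can grow rapidly with $q$ and $T$, so a polynomial of lower degree may be preferable in a finite sample.
To describe the trade-off, let
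\[
R(N,T,q)=\inf_{\widetilde\theta}\ \sup_F\ \big(\E_F(\widetilde\theta-\ba'\bmu)^2\big)^{1/2},
\]
where the infimum is over all estimators and the supremum is over structures satisfying Assumptions~\ref{ass:model}--\ref{ass:bounded}.
With the convention $0^0=1$, define
\begin{equation}\label{eq:kstar}
k_*=\max\big\{k\in\{0,\ldots,T\}:(qk/T)^k\le N\big\}.
\end{equation}

\begin{theorem}[Minimax risk]\label{thm:minimax}
There is a constant $C$, depending only on $\kappa$, such that for all $N\ge1$ and $1\le T\le q$,
\begin{equation}\label{eq:minimax}
\big|\log R(N,T,q)-k_*\log\rho\big|\le C\Big(1+\frac{k_*}{\log(2+k_*)}\Big).
\end{equation}
In particular, $R=\rho^{(1+o(1))k_*}$ as $k_*\to\infty$.
The risk tends to zero if and only if $T\to\infty$ and $\log N/\log(2q/T)\to\infty$.
\end{theorem}

The estimator that attains this rate divides each history into slightly fewer than $k_*$ blocks and applies \eqref{eq:Phi} to the block averages of $\bM_t$ and $\bW_tY_t$.
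It inverts no matrix.
If $q/T$ stays bounded, uniform consistency requires only that $N$ and $T$ diverge, at any relative rate, although no unit-level regression can be computed when $T<q$.

\section{Failure of the eigenvalue condition}\label{sec:failure}

The lower bound in Assumption~\ref{ass:eig} may be unknown or may fail for some units.
The data can then be used to choose the polynomial and to measure its error.
Define the spectral distribution $\nu$ on $[0,1]$ by $\int f\,d\nu=\E[\ba'f(\bSig)\ba]$.
Its moments through order $T$ are identified, since $\int x^k\,d\nu=\E[\ba'\bM_1\cdots\bM_k\ba]$.
The value and the minimizers of the quadratic problem
\begin{equation}\label{eq:christoffel}
h^2=\min\Big\{\int u^2\,d\nu:\ \deg u\le T/2,\ u(0)=1\Big\}
\end{equation}
are therefore identified as well.
The number $h^2$ is the Christoffel function of $\nu$ at zero.

\begin{theorem}[Bounds without a lower eigenvalue restriction]\label{thm:adaptive}
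Maintain Assumptions~\ref{ass:model} and \ref{ass:iid}, with $\|\bD\|\le1$ weakened to $\E\|\bD\|^2\le1$, and suppose only that $\bSig\preceq\bI$.
If $u$ solves \eqref{eq:christoffel}, the identified set for $\ba'\bmu$ is contained in the interval
\begin{equation}\label{eq:adaptive}
\E\big[\ba'(\bI-u(\bSig))\bD\big]\pm h,
\end{equation}
whose endpoints are point identified.
For even $T$ and every distribution $\nu$ on $[0,1]$, there is a structure with spectral distribution $\nu$ at which the identified set equals \eqref{eq:adaptive}.
\end{theorem}

If Assumption~\ref{ass:eig} happens to hold, then $h\le\delta_{\lfloor T/2\rfloor}$, although \eqref{eq:adaptive} does not use $\kappa$.
In general, taking $u(x)=(1-x)^{\lfloor T/2\rfloor}$ shows that $h^2\to\nu(\{0\})$ as $T\to\infty$.
The interval thus collapses unless, for a positive fraction of units, $\ba$ has a component along which the regressors are always zero.

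\section{Point identification with unrestricted regressor dynamics}\label{sec:point}

This section returns to the system $\bY=\bW\bD$ of Botosaru and Powell (2026a) and uses none of Assumptions~\ref{ass:model}--\ref{ass:bounded}.
Suppose $\E\|\bD\|^r<\infty$, and let $m_r(w)$ be the vector of conditional moments of order $r$ of $\bD$ given $\bW=w$.

\begin{definition}[Interaction order]
A function of the history $w$ has \emph{interaction order at most $s$} if it equals $\sum_{|S|\le s}g_S(w_S)$ almost everywhere, where $S$ ranges over sets of periods, $w_S=(w_t)_{t\in S}$, and the $g_S$ are measurable.
\end{definition}

Order zero is moment homogeneity.
Order one allows an unknown function of each period's regressors and includes the linear specifications of Mundlak (1978) and Chamberlain (1982).
Order $T$ imposes nothing.

\begin{theorem}[Identification below the top interaction]\label{thm:interaction}
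Suppose the distribution of $\bW$ has the same null sets as a product $P_1\otimes\cdots\otimes P_T$ of distributions on $\R^q$.
\begin{enumerate}[label=(\roman*)]
\item Let $s<T$.
Suppose that, for each set $B$ of $T-s$ periods, no nonzero form of degree $r$ vanishes on $\operatorname{span}\{w_t:t\in B\}$ for almost every $w_B$.
Then $m_r$ is point identified in the model in which it has interaction order at most $s$.
\item If each $P_t$ has a Lebesgue density, the condition in (i) holds with $s=T-1$ for every $r$ and $q$.
\item If $T<q$ and order $T$ is allowed, then for every $r$ the unconditional moments of order $r$ are not point identified.
\end{enumerate}
Parts (i) and (ii) also hold for conditional cumulants in place of conditional moments.
\end{theorem}

The condition in (i) is the support condition of Botosaru and Powell (2026a), applied to $T-s$ periods.
Each additional order of interaction therefore costs at most one period.
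The distribution of $\bW$ enters only through its null sets, so any strictly positive joint density is allowed.

\begin{remark}[Errors and intercepts]
For $r=1$, the proof uses only $\E[\bY\mid\bW]=\bW m_1(\bW)$ and so allows strictly exogenous errors.
An unrestricted intercept costs one more period: apply the proof to differences between the periods in $B$.
With three periods and continuous regressors, slopes whose conditional means are additive over periods are thus identified, however many slopes there are.
\end{remark}

\section{Discussion}\label{sec:discussion}

The widths in Section~\ref{sec:identification} are worst-case values.
At a particular distribution of the data the identified set may be smaller, and Theorem~\ref{thm:adaptive} captures part of that gain.
We do not characterize the sharp set at every distribution.

The absence of $q$ from Theorem~\ref{thm:main} is a statement about identification.
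Theorem~\ref{thm:minimax} shows that, when $q/T$ is large, uniform consistency requires more units than any fixed power of $q/T$.
The bounds should be most useful when $q/T$ and $\kappa$ are moderate.

The lower bounds in Theorems~\ref{thm:mixing} and~\ref{thm:minimax} use an infrequent treatment, as arises when the regressors include indicators for many categories.
Smaller classes of regressor distributions may permit better rates.
For Gaussian regressors, we have determined the exponent but not the exact width, and we have no matching lower bound in the range $T<q\le3T$.

\section{Conclusion}

A panel need not have one period per coefficient to be informative about correlated random coefficients.
With conditionally i.i.d.\ observations, the number of periods needed to bound the mean to a given accuracy is governed by the conditioning of the unit-level regressor distributions, and the number of coefficients only caps it.
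Geometric mixing makes the requirement logarithmic in the number of coefficients.
With continuous regressors and arbitrary dynamics, point identification survives every additive form of dependence that stops short of an interaction among all periods.

\appendix
\section{Proofs}

The models are invariant under rotations of $\R^q$, so we take $\ba=\be_1$ in all lower bounds.
A \emph{type} specifies a value of $\bD$ and a conditional distribution of $(\bW,\bY)$, and a structure is a mixture of types.
Call a nonzero finite signed measure $\sigma$ on types \emph{invisible} if the corresponding signed mixture of the distributions of $(\bY,\bW)$ is zero.
Such a measure has total mass zero, and its positive and negative parts, divided by $\|\sigma\|/2$, are observationally equivalent structures.
Their values of $\E f(\bD)$ differ by
\begin{equation}\label{eq:signed}
\frac{2}{\|\sigma\|}\int f(\bD)\,d\sigma.
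\end{equation}
We write $[z]$ for the point mass at $z$.

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Since $\gamma_j\bPi_{j-1}\bM_{t_j}=\bPi_{j-1}-\bPi_j$, substituting \eqref{eq:model} gives
\[
\bPhi=\bD-\bPi_k\bD+\sum_j\gamma_j\bPi_{j-1}\bW_{t_j}\varepsilon_{t_j}.
\]
Every term is integrable, either by boundedness or by conditional independence and $\E[\|\bW_t\|^2\mid A]\le q$.
The last sum has conditional mean zero by Assumption~\ref{ass:model}.
This proves (i).

For (ii), it suffices to consider monomials $v_i(x)=x^{k_i}$ with $k_i\ge1$.
The statistic $\ba_i'\bM_1\cdots\bM_{k_i-1}\bW_{k_i}Y_{k_i}$ has conditional mean $\ba_i'\bSig^{k_i}\bD$ and bounded conditional absolute mean.
Form these $r$ statistics on disjoint sets of periods.
They are independent given $A$, so their product has the stated expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $x_0<\cdots<x_k$ be the points of $[\lambda,1]$ at which $u_k(x_j)=(-1)^j\delta_k$.
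Let $\ell_j$ be the Lagrange polynomials for these points, and set $\alpha_j=\delta_k\ell_j(0)$.
Interpolation gives \eqref{eq:weights}.
Because all $x_j$ are positive, $\ell_j(0)$ has sign $(-1)^j$.
Hence $\sum_j|\alpha_j|=\sum_j\ell_j(0)u_k(x_j)=u_k(0)=1$.
\end{proof}

The next lemma converts approximate observational equivalence into exact equivalence.
Let $K=[-\sqrt3,\sqrt3]^q$ and let $\mathbb B$ be the unit ball of $\R^q$.
A type without errors is a pair $(P,d)$, where $P$ is the distribution of $\bW_t$ and $d\in\mathbb B$.
For a signed measure $\sigma$ on such types, let $J(\sigma)=\int P^{\otimes T}\otimes[d]\,d\sigma$ be the induced signed measure of $(\bW,\bD)$.

\begin{lemma}[Signed mixture representation]\label{lem:exactify}
There is a constant $C=C(T,q,\kappa)$ with the following property.
Let $J$ be a finite signed measure on $K^T\times\mathbb B$ that has a Lebesgue density and is invariant under permutations of the periods.
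Then $J=J(\sigma)$ for a signed measure $\sigma$ on error-free types in $\cM_c$ with $\|\sigma\|\le C\|J\|$.
\end{lemma}

\begin{proof}
Choose step functions on product sets, the $n$th of which is within $4^{-n}\|J\|$ of the density of $J$ in $L^1$.
Write the density as the sum of their successive differences, and express each difference on disjoint product sets.
This gives
\[
J=\sum_nc_n\,Q_{n1}\otimes\cdots\otimes Q_{nT}\otimes\pi_n,
\qquad
\sum_n|c_n|\le2\|J\|,
\]
where the $Q_{nt}$ are distributions on $K$ with densities and the $\pi_n$ are distributions on $\mathbb B$.
By invariance, each product may be replaced by its average over permutations of the periods.
By polarization, the average of $Q_1\otimes\cdots\otimes Q_T$ is
\[
\frac1{T!}\sum_{\emptyset\ne I\subseteq\{1,\ldots,T\}}(-1)^{T-|I|}|I|^T\Big(\frac1{|I|}\sum_{t\in I}Q_t\Big)^{\otimes T}.
\]
It remains to represent $Q^{\otimes T}$ for an arbitrary distribution $Q$ on $K$ with a density.
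Fix a distribution $P_*$ with a density and second-moment matrix $\frac{1+\lambda}2\bI$.
Since $K$ is bounded, there is $s_0>0$, independent of $Q$, such that $P_s=(1-s)P_*+sQ$ satisfies Assumption~\ref{ass:eig} for $0\le s\le s_0$.
The map $s\mapsto P_s^{\otimes T}$ is a polynomial of degree at most $T$.
Lagrange interpolation at $T+1$ fixed points of $[0,s_0]$ expresses its value $Q^{\otimes T}$ at $s=1$ as a linear combination of admissible products, with coefficients independent of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bounds.}
By Assumption~\ref{ass:iid}, $\E[\bPi_T\mid A]=u_T(\bSig)$, which has norm at most $\delta_T$.
Equation \eqref{eq:rep} gives \eqref{eq:ball}, and hence $\Delta\le2\delta_T$.
If $T\ge q$ in $\cM_c$, then $\bW$ has rank $q$ almost surely.
Assumptions~\ref{ass:model} and \ref{ass:iid} give $\E[\bY\mid\bW]=\bW\E[\bD\mid\bW]$, so $\E[\bD\mid\bW]$ and $\bmu$ are identified.

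\emph{Lower bound in $\cM$.}
Take $(x_j,\alpha_j)$ from Lemma~\ref{lem:weights} with $k=T$.
On the types $(x,d)$ of Example~\ref{ex:run}, let
\begin{equation}\label{eq:sigma}
\sigma=\sum_j\alpha_j[x_j]\otimes\big([1]-[-1]\big).
\end{equation}
If no period is treated, the data do not depend on $d$, and the two values of $d$ cancel.
A nonempty set $S$ of treated periods has probability $(x/m)^{|S|}(1-x/m)^{T-|S|}$, which is annihilated by \eqref{eq:weights}.
Thus $\sigma$ is invisible.
Also $\|\sigma\|=2$, and its positive and negative parts have means $\pm\delta_T$.

\emph{Lower bound in $\cM_c$.}
Let $T<q$.
Fix $b\in(0,1/4)$, put $c=1-2b$, and let $\pi_z$ be the uniform distribution on the ball of radius $b$ about $z$.
For $0<\eta\le1$, let $Q_\eta$ be the distribution of $(\eta U_1,U_2,\ldots,U_q)$, where $U$ is uniform on $K$.
For $\eta^2<\lambda$ and real $x$, set
\[
P_x=\frac{(1-x)Q_\eta+(x-\eta^2)Q_1}{1-\eta^2}.
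\]
For $x\in[\lambda,1]$ this is a distribution with a density and second-moment matrix $\diag(x,1,\ldots,1)$.
Let $\sigma_0=\sum_j\alpha_j[P_{x_j}]\otimes(\pi_{c\be_1}-\pi_{-c\be_1})$.
Then $\|\sigma_0\|\le2$, and \eqref{eq:weights} gives
\[
J(\sigma_0)=\delta_T\,P_0^{\otimes T}\otimes(\pi_{c\be_1}-\pi_{-c\be_1}).
\]
The signed measure $P_0$ satisfies $\|P_0-Q_\eta\|\to0$ as $\eta\to0$.

Write a history as $w=(\xi,Z)$, where $\xi$ is its first column.
Since $T\le q-1$, the matrix $Z$ has full row rank almost everywhere.
Put $\zeta(w)=Z'(ZZ')^{-1}\xi$ and $v(w)=(1,-\zeta(w)')'$.
Then $wv(w)=0$, and $v(w)$ is unchanged when periods are permuted.
Under $Q_\eta^{\otimes T}$ the distribution of $\zeta/\eta$ does not depend on $\eta$, so the event $E=\{\|\zeta\|\le\sqrt\eta\}$ has probability $p_\eta\to1$.
For $\sqrt\eta\le b$, define
\[
J_\eta(dw,\cdot)=\delta_T\,1_E(w)\,Q_\eta^{\otimes T}(dw)\,\big(\pi_{cv(w)}-\pi_{-cv(w)}\big).
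\]
This measure is supported on $K^T\times\mathbb B$.
Its image under $(w,d)\mapsto(wd,w)$ is zero, because the two balls differ by a translation in $\ker w$.
Since $p_\eta\to1$ and translation is continuous in $L^1$, we have $\|J_\eta-J(\sigma_0)\|\to0$.

Apply Lemma~\ref{lem:exactify} to $J_\eta-J(\sigma_0)$ to obtain $\sigma_1$ with $\|\sigma_1\|\to0$.
Then $\sigma=\sigma_0+\sigma_1$ has $J(\sigma)=J_\eta$ and is invisible.
Moreover, $\|\sigma\|\le2+o(1)$ and $\int D_1\,d\sigma=2c\delta_Tp_\eta$.
By \eqref{eq:signed}, the width is at least $2c\delta_T$.
Let $b\to0$.
All types used have $\varepsilon_t=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periods}]
Use \eqref{eq:exact} and $\delta_T=1/\cosh(T\log(1/\rho))$.
For the last claim, $\log(1/\rho)\ge2/\sqrt\kappa$ and $\arcosh y\le\log(2y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
The upper bound follows from Theorem~\ref{thm:main}.
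For the lower bound let $n=3T+1$.
We may assume $q=n$, since further regressors can be taken independent standard normal with zero coefficients.

\emph{Construction.}
Take $(x_j,\alpha_j)$ from Lemma~\ref{lem:weights} with $k=T$.
Let $\Lambda_j$ be the $n\times n$ diagonal matrix whose first entry is $x_j$ and whose other entries are three copies of each $x_i$, $i\ne j$.
Let $\bO$ be a Haar-distributed orthogonal matrix, put $\bv=\bO\be_1$, and let $\bD$ be uniform on the unit sphere, independently of $\bO$.
Write $\E_j$ for expectation when $\bSig=\bO\Lambda_j\bO'$.
Define a signed measure on the types $(\bSig,\bD)$ of $\cM_G$ by
\[
\int f\,d\sigma=\sum_j\alpha_j\,\E_j\big[(\ba'\bv)(\bv'\bD)f(\bSig,\bD)\big].
\]
Since $\E[\bv\bv']=\E[\bD\bD']=\bI/n$ and $\sum_j\alpha_j=\delta_T$, we have $\int\ba'\bD\,d\sigma=\delta_T/n^2$.
The Cauchy--Schwarz inequality gives $\|\sigma\|\le1/n$.
By \eqref{eq:signed}, it suffices to show that $\sigma$ is invisible.

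\emph{A Wishart identity.}
Under $\E_j$ we can write $\bW=\bC\bO'$, where $\bC$ is independent of $(\bO,\bD)$ and has independent columns $\bc_i\sim N(0,(\Lambda_j)_{ii}\bI_T)$.
Let $\bG=\bW\bW'=\sum_i\bc_i\bc_i'$, which is invertible almost surely.
For $\bc\sim N(0,x\bI_T)$ and a positive semidefinite $T\times T$ matrix $s$,
\[
\E e^{-\bc's\bc/2}=\det(\bI+xs)^{-1/2},
\qquad
\E\big[\bc\bc'e^{-\bc's\bc/2}\big]=x\adj(\bI+xs)\det(\bI+xs)^{-3/2}.
\]
Consequently,
\[
\E_j\big[\bc_1\bc_1'e^{-\tr(s\bG)/2}\big]=x_j\adj(\bI+x_js)\prod_{i=0}^T\det(\bI+x_is)^{-3/2}.
\]
The product does not depend on $j$.
The entries of $x\adj(\bI+xs)$ are polynomials in $x$ of degree at most $T$ that vanish at zero.
By \eqref{eq:weights} and uniqueness of Laplace transforms,
\begin{equation}\label{eq:wishart}
\sum_j\alpha_j\,\E_j\big[\bc_1\bc_1'\psi(\bG)\big]=0
\end{equation}
for every bounded measurable scalar function $\psi$.

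Two matrices $\bC$ with the same $\bC\bC'$ differ by an orthogonal factor on the right.
The conditional distribution of $\bW=\bC\bO'$ given $\bC$ therefore depends only on $\bG$, and not on $j$.
Hence \eqref{eq:wishart} remains true with any bounded function of $\bW$ in place of $\psi(\bG)$.

\emph{Invisibility.}
Let $P=\bC'\bG^{-1}\bC$.
Replacing $\bO$ by $\bO(2P-\bI)$ preserves its conditional distribution given $\bC$, leaves $\bW$ unchanged, and reverses the sign of $\bO(\bI-P)\be_1$.
Thus
\begin{equation}\label{eq:condv}
\E_j[\bv\mid\bW,\bC]=\bO P\be_1=\bW'\bG^{-1}\bc_1.
\end{equation}
Let $f(y,w)$ be bounded and measurable, and zero outside a set on which $w$ and $(ww')^{-1}$ are bounded.
Such functions determine a signed measure carried by the full-rank histories.
Reflecting $\bD$ across the row space of $w$ preserves its distribution and the value of $w\bD$.
Hence $\E[\bD f(w\bD,w)]$ lies in that row space and equals $w'g(w)$ for a bounded function $g$ that vanishes outside the same set.
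Using $\bW\bv=\bc_1$ and then \eqref{eq:condv},
\begin{align*}
\sum_j\alpha_j\E_j\big[(\ba'\bv)(\bv'\bD)f(\bW\bD,\bW)\big]
&=\sum_j\alpha_j\E_j\big[g(\bW)'\bc_1\,\bv'\ba\big]\\
&=\sum_j\alpha_j\E_j\big[g(\bW)'\bc_1\bc_1'\bG^{-1}\bW\ba\big].
\end{align*}
The last expression is zero by the extension of \eqref{eq:wishart}, applied entry by entry.
\end{proof}

The next proof uses two classical facts (see Cheney, 1966, and DeVore and Lorentz, 1993).
By Jackson's theorem, a 1-Lipschitz function on $[-1,1]$ is within $\pi/(2r+2)$ of a polynomial of degree at most $r$.
By Bernstein's inequality, a polynomial $p$ of degree at most $r$ satisfies, for complex $\zeta$,
\begin{equation}\label{eq:bernstein}
|p(\zeta)|\le\max_{[-1,1]}|p|\cdot\big(|\zeta|+|\zeta^2-1|^{1/2}\big)^r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
(i) Write $\ba_i'\bD=\sum_{k\ge1}\xi_{ik}$, where $\xi_{ik}=\ba_i'(u_{k-1}-u_k)(\bSig)\bD$ and $|\xi_{ik}|\le4\rho^{k-1}$.
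Expand the product over $i$.
By Lemma~\ref{lem:rep}(ii), the terms with $k_1+\cdots+k_r\le T$ have identified expectations.
The other terms sum in absolute value to at most
\[
4^r\sum_{n>T}\binom{n-1}{r-1}\rho^{n-r}\le CT^{r-1}\rho^T.
\]
For the lower bound, replace $[1]-[-1]$ by $[1]-[0]$ in \eqref{eq:sigma}.
The measure remains invisible, and \eqref{eq:signed} equals $\delta_T$.

(ii) \emph{Upper bound.}
Let $n=\lceil\sqrt\kappa\rceil$, $J=\lfloor T/n\rfloor$, and $U=u_n(\bSig)$.
Then $\|U\|\le2\rho^n\le2e^{-2}<1/2$.
The random function
\[
g(z)=\sum_{j\ge1}z^j\,\ba'(\bI-U)U^{j-1}\bD
\]
is analytic for $|z|<2$, satisfies $g(1)=\ba'\bD$, and is bounded by $9$ on $|z|=3/2$.

Let $f$ be 1-Lipschitz with $f(0)=0$, and put $r=\lfloor J/10\rfloor$.
Choose a polynomial $p$ of degree at most $r$ with $|f-p|\le2/(r+1)$ on $[-1,1]$.
Then $|p|\le3$ on $[-1,1]$, so \eqref{eq:bernstein} gives $|p(g(z))|\le3\cdot19^r$ on $|z|=3/2$.
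Write $p(g(z))=\sum_jb_jz^j$.
Each $b_j$ is a linear combination of the products in Lemma~\ref{lem:rep}(ii), with total degree $jn$.
Hence $\E[b_j]$ is identified for $j\le J$.
By Cauchy's estimate,
\[
\Big|p(\ba'\bD)-\sum_{j\le J}b_j\Big|\le6\cdot19^r(2/3)^J\le6(0.9)^J.
\]
Under equivalent structures, the values of $\E f(\ba'\bD)$ thus differ by at most $4/(r+1)+12(0.9)^J\le C/(J+1)$.
Take the supremum over $f$, and use $J+1\ge\max\{1,T/(2\sqrt\kappa)\}$.

\emph{Lower bound.}
Use Example~\ref{ex:run} with $m=1$, but let $Y_t=H_tS_t$, where the $S_t\in\{-1,1\}$ have mean $d$ and are independent of each other and of the regressors given $A$.
These types belong to $\cM$.
Apart from a constant factor, the probability of any data point is a product of $T$ factors of the form $1-x$ or $x(1\pm d)/2$.
It is therefore a linear combination of the monomials $x^kd^i$ with $i\le k\le T$.

Let $r=1+\lceil8T\sqrt\lambda\rceil$ and let $V$ be the span of $\{x^k:r\le k\le T\}$.
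Take $p\in V$ and let $M=\max_{[\lambda,1]}|p|$.
For $|z|=2\lambda$, the point $\zeta=(1+\lambda-2z)/(1-\lambda)$ satisfies $|\zeta-1|\le12\lambda$, because $\lambda\le1/2$.
Hence
\[
|\zeta|+|\zeta^2-1|^{1/2}\le e^{\arcosh(1+12\lambda)}\le e^{5\sqrt\lambda},
\]
and \eqref{eq:bernstein} gives $|p(z)|\le Me^{5T\sqrt\lambda}$.
The maximum principle applied to $p(z)/z^r$ yields $|p(\lambda)|\le2^{-r}Me^{5T\sqrt\lambda}\le M/2$.
If $|1-p|\le\epsilon$ on $[\lambda,1]$, then $1-\epsilon\le(1+\epsilon)/2$, so $\epsilon\ge1/3$.
By the Hahn--Banach and Riesz theorems, there is a signed measure $\alpha$ on $[\lambda,1]$ that annihilates $V$, with $\|\alpha\|=1$ and total mass at least $1/3$.

Let $\pi^\pm$ be the distribution of $\cos\vartheta$ when $\vartheta$ has density proportional to $1\pm\cos r\vartheta$ on $[0,\pi]$.
These two distributions have the same moments of order less than $r$.
Integrating the difference of their distribution functions, their Wasserstein distance is
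\[
\frac2{\pi r}\int_0^\pi|\sin r\vartheta|\sin\vartheta\,d\vartheta
\ge\frac2{\pi r}\int_0^\pi\sin^2(r\vartheta)\sin\vartheta\,d\vartheta\ge\frac2{\pi r}.
\]
Let $\alpha^\pm$ be the positive and negative parts of $\alpha$, and give $(x,d)$ the distributions $F_\pm=\alpha^+\otimes\pi^\pm+\alpha^-\otimes\pi^\mp$.
Their difference is $\alpha\otimes(\pi^+-\pi^-)$.
It annihilates $x^kd^i$ if $i<r$, and also if $r\le i\le k\le T$.
Thus $F_+$ and $F_-$ are observationally equivalent.
Their distributions of $d$ are at distance at least $2/(3\pi r)\ge c\min\{1,\sqrt\kappa/T\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
\emph{Upper bound.}
Take every $\gamma_j$ equal to $\gamma=2/(1+\lambda)$, and let $\theta=\sqrt{\delta_1}<1$.
Then $\|\bI-\gamma\bSig_t\|\le\theta^2$ and $\|\bI-\gamma\bM_t\|\le4q$.
For $j\ge1$, let $g_j$ be the least positive integer with
\[
2e^{-g_j/\tau}(4q)^{2^j}\le(1-\theta)\theta^{2^j+1}.
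\]
Then $g_j\le C2^j\log q$.
A pattern of level zero is a single period.
A pattern of level $j$ consists of two patterns of level $j-1$, the second beginning $g_j$ periods after the first ends.
It has $2^j$ periods, and the distance $l_j$ from its first to its last period satisfies $l_j=2l_{j-1}+g_j$.
Thus $l_j\le Cj2^j\log q$.

We claim that the product $\bPi$ over any pattern of level $j$ satisfies $\|\E[\bPi\mid A]\|\le\theta^{2^j+1}$.
This holds for $j=0$.
For $j\ge1$, $\bPi$ is the product of two matrices that depend on periods at least $g_j$ apart, each of norm at most $(4q)^{2^{j-1}}$.
Comparing their joint distribution with the product of its marginals and using induction,
\[
\|\E[\bPi\mid A]\|\le\theta^{2^j+2}+2\beta_A(g_j)(4q)^{2^j}\le\theta^{2^j+1}.
\]
Choose the largest $j$ with $l_j\le T-1$.
Then $L\le C(j+1)2^{j+1}$, so $2^j\ge c\varphi$.
Equation \eqref{eq:rep} gives \eqref{eq:mixup}.

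\emph{Lower bound.}
Let $\ell=(\tau/4)\log q$.
Call a set of periods \emph{sparse} if, for every $j\ge2$, each run of $j$ successive elements of the set contains two successive elements more than $j\ell$ apart.
The empty set and singletons are sparse.
Subsets of sparse sets are sparse, because a run in the subset spans a run at least as long in the original set.

A sparse set with $k\ge1$ elements has diameter at least $\ell k\log_2k$.
Indeed, for $k\ge2$ it splits at a gap larger than $k\ell$ into sparse sets of sizes $i$ and $k-i$, and
\[
i\log_2i+(k-i)\log_2(k-i)+k\ge k\log_2k
\]
by convexity.
The largest size $k$ of a sparse subset of $\{1,\ldots,T\}$ therefore satisfies $k\le C(1+\varphi)$.

Use Example~\ref{ex:run} with $m=q$ and $p=x/q$, but change the distribution of the set $H$ of treated periods.
As in Shearer (1985), we prescribe its inclusion probabilities:
\[
\Pr\{H\supseteq U\}=p^{|U|}1\{U\text{ sparse}\}.
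\]
By inclusion--exclusion, this means
\begin{equation}\label{eq:shearer}
\Pr\{H=S\}=\sum_{U\supseteq S}(-1)^{|U\setminus S|}p^{|U|}1\{U\text{ sparse}\}.
\end{equation}
These numbers sum to one.
They vanish if $S$ is not sparse, and otherwise are at least $p^{|S|}(2-(1+p)^T)>0$, since $pT\le1/4$.
They thus define a distribution.
Each period is treated with probability $p$, so Assumptions~\ref{ass:model}, \ref{ass:eig}, and \ref{ass:bounded} hold.

To check mixing, consider a past and a future at distance $g$.
The inclusion probabilities of their joint distribution and of the product of their marginals differ only at sets $U$ that are not sparse although their past and future parts are.
The difference there is $p^{|U|}$.
A run that violates sparseness of such a set includes the gap between the two parts, so $g\le|U|\ell$.
By inclusion--exclusion, and because $2pT\le q^{-1/4}\le1/2$,
\[
\beta_A(g)\le\frac12\sum_{|U|\ge g/\ell}(2p)^{|U|}
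\le\frac12\sum_{j\ge g/\ell}(2pT)^j
\le q^{-g/(4\ell)}=e^{-g/\tau}.
\]
The types therefore belong to $\cM_\tau$.

For $S\ne\emptyset$, \eqref{eq:shearer} is a polynomial in $x$ of degree at most $k$ that vanishes at zero.
The measure \eqref{eq:sigma}, formed with the weights of degree $k$, is thus invisible.
The width is at least $2\delta_k\ge2\rho^k$, which proves \eqref{eq:mixlow}.

\emph{Threshold.}
If $L\to\infty$, apply \eqref{eq:mixup}.
Otherwise pass to a subsequence on which $L$ is bounded.
If $q\to\infty$ along a further subsequence, then eventually $T\le\sqrt q$ and \eqref{eq:mixlow} applies.
If $q$ is bounded, so is $T$, and the original Example~\ref{ex:run}, which lies in $\cM_\tau$, gives width at least $2\delta_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{Upper bound.}
For $1\le k\le T$, take $k$ disjoint blocks of $n=\lfloor T/k\rfloor\ge T/(2k)$ periods.
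Let $\overline\bM_j$ and $\overline{\mathbf b}_j$ be the averages of $\bM_t$ and $\bW_tY_t$ over block $j$.
Let the $\gamma_j\in[1,\kappa]$ be the reciprocals of the roots of $u_k$, and define
\[
\psi=\sum_{j=1}^k\gamma_j\,\ba'(\bI-\gamma_1\overline\bM_1)\cdots(\bI-\gamma_{j-1}\overline\bM_{j-1})\overline{\mathbf b}_j.
\]
Conditional independence and telescoping give $\E[\psi\mid A]=\ba'(\bI-u_k(\bSig))\bD$, so the bias is at most $\delta_k$.

For a fixed vector $\bv$, the assumptions give $\E[\|\bM_t\bv\|^2\mid A]\le2q\|\bv\|^2$ and $\E[(\bv'\bW_tY_t)^2\mid A]\le(2q+1)\|\bv\|^2$.
Also $\|\bI-\gamma_j\bSig\|\le\kappa$.
Adding squared mean and variance, both $\E[\|(\bI-\gamma_j\overline\bM_j)\bv\|^2\mid A]$ and $\E[(\gamma_j\bv'\overline{\mathbf b}_j)^2\mid A]$ are at most
\[
\kappa^2\Big(1+\frac{2q+1}n\Big)\|\bv\|^2\le G\|\bv\|^2,
\qquad G=\frac{7\kappa^2qk}T.
\]
Conditioning block by block, $(\E\psi^2)^{1/2}\le\sum_{j\le k}G^{j/2}\le2G^{k/2}$.
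The sample mean of $\psi$ therefore has root mean squared error at most $2\rho^k+2(G^k/N)^{1/2}$.
This is at most $4\rho^k$ if
\begin{equation}\label{eq:kcond}
(C_1qk/T)^k\le N,\qquad C_1=7\kappa^2/\rho^2.
\end{equation}
For $k=0$, the estimator zero satisfies the same bound.

If $k_*\le1$, take $k=0$.
Otherwise let $y=\log(qk_*/T)\ge\log k_*$ and $k=\lfloor k_*y/(y+\log C_1)\rfloor$.
Then $k(y+\log C_1)\le k_*y\le\log N$, which gives \eqref{eq:kcond}.
Since $k_*-k\le1+k_*\log C_1/\log k_*$, the upper bound in \eqref{eq:minimax} follows.

\emph{Lower bound.}
Use Example~\ref{ex:run} with $m=q$.
Let $F_\pm$ be the positive and negative parts of \eqref{eq:sigma}, formed with the weights of degree $k$, where $1\le k\le T$.
Their means are $\pm\delta_k$.
Let $\epsilon_k$ be the largest difference between the probabilities they assign to an event in the data of one unit.
The two-point argument gives $R\ge\delta_k(1-N\epsilon_k)$.
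We know that $\epsilon_T=0$, which settles the case $k_*=T$.

In general, expand the probability of a nonempty treated set $S$ as $\sum_{U\supseteq S}(-1)^{|U\setminus S|}(x/q)^{|U|}$.
The weights annihilate the terms with $|U|\le k$, and $|\sum_j\alpha_jx_j^i|\le1$ for every $i$.
Writing $n=k+1$,
\[
\epsilon_k\le\sum_{i\ge n}\binom Ti\Big(\frac2q\Big)^i\le\sum_{i\ge n}\frac{(2T/q)^i}{i!}\le e^2\Big(\frac{2eT}{qn}\Big)^n.
\]
Suppose $k_*<T$, and put $k_1=k_*+1$, so that $N<(qk_1/T)^{k_1}$.
Let $b=30+\lceil4k_1/\log(2+k_1)\rceil$ and $k=\min\{T,k_1+b-1\}$.
If $k=T$, then $\epsilon_k=0$.
Otherwise $n=k_1+b$ and
\[
N\epsilon_k\le e^2(2e)^n(qn/T)^{-b}\le e^2(2e)^{k_1}n^{-b/2}\le\tfrac12.
\]
Here we used $q\ge T$, $n\ge(2e)^2$, and $n^{b/2}\ge n^{15}e^{2k_1}$.
Thus $R\ge\rho^k/2$ with $k\le k_*+b$, which completes \eqref{eq:minimax}.

Finally, \eqref{eq:minimax} shows that $R\to0$ exactly when $k_*\to\infty$.
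For fixed $k\ge2$, we have $k_*\ge k$ if and only if $T\ge k$ and $N\ge(qk/T)^k$.
This holds eventually for every $k$ if and only if $T\to\infty$ and $\log N/\log(2q/T)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
The center of \eqref{eq:adaptive} is identified by Lemma~\ref{lem:rep}(ii) with $r=1$, whose proof in that case needs only $\E\|\bD\|<\infty$.
By the Cauchy--Schwarz inequality,
\[
|\E[\ba'u(\bSig)\bD]|\le\big(\E\|u(\bSig)\ba\|^2\big)^{1/2}=h.
\]
All observationally equivalent structures share $h$ and the minimizer $u$, which proves the inclusion.

Let $T=2n$.
We first find a distribution $\nu'$ on $[0,1]$ with the same moments as $\nu$ through order $2n$ and with $\nu'(\{0\})=h^2$.
If $\nu$ has at most $n$ support points in $(0,1]$, take $\nu'=\nu$; a polynomial vanishing at those points shows that $h^2=\nu(\{0\})$.
Otherwise let $y_1,\ldots,y_n\in(0,1]$ and $w_1,\ldots,w_n>0$ be the nodes and weights of Gaussian quadrature for the measure $x\,d\nu(x)$, which is exact through degree $2n-1$.
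Let $\nu'$ put mass $w_i/y_i$ at $y_i$ and the remaining mass at zero.
It reproduces the moments of $\nu$ through order $2n$.
Its mass at zero equals $\int\prod_i(1-x/y_i)^2\,d\nu$, which is nonnegative and at least $h^2$.
Conversely, $h^2=\int u^2\,d\nu'\ge\nu'(\{0\})$.

Now use Example~\ref{ex:run} with $m=1$ and $x$ ranging over $[0,1]$.
The structure with $x\sim\nu$ and $d=0$ has spectral distribution $\nu$, and \eqref{eq:adaptive} is $[-h,h]$.
If $h>0$ and $|t|\le1$, let instead $x\sim\nu'$ and $d=(t/h)1\{x=0\}$.
The regressors have the same distribution, since it depends only on the first $T$ moments of $x$.
All outcomes are still zero.
Finally, $\E[d^2]=t^2\le1$ and $\E[d]=th$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interaction}]
(i) Consider two observationally equivalent structures.
For each history $w$, let $n(w)$ be the difference between their forms $x\mapsto\E[(x'\bD)^r\mid\bW=w]$.
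It has interaction order at most $s$, say $n=\sum_{|S|=s}g_S(w_S)$.
For almost every $w$, the form $n(w)$ vanishes on the row space of $w$, because $(\bW'c)'\bD=c'\bY$.
We show by induction on $s$ that these two properties force $n=0$.

Draw $w$ and $\widetilde w$ independently from the product distribution.
Let $w^I$ be $w$ with the rows in $I$ replaced by those of $\widetilde w$; it has the same distribution as $w$.
For a set $S$ of $s$ periods,
\begin{equation}\label{eq:mixeddiff}
\sum_{I\subseteq S}(-1)^{|I|}n(w^I)=\sum_{I\subseteq S}(-1)^{|I|}g_S(w^I_S)\qquad\text{a.s.},
\end{equation}
since every other $g_{S'}$ omits a period of $S$ and cancels.
Each form on the left vanishes on $\operatorname{span}\{w_t:t\notin S\}$.
The right-hand side does not depend on those rows.
By Fubini's theorem and the support condition, it is zero almost surely.

If $s=0$, this says $n=0$.
If $s\ge1$, fix $\widetilde w_S$ such that the right-hand side of \eqref{eq:mixeddiff} vanishes for almost every $w_S$.
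This expresses $g_S$ as a sum of functions of at most $s-1$ periods.
Doing so for every $S$ shows that $n$ has order at most $s-1$.
The support condition for $T-s$ periods implies the one for $T-s+1$ periods, so the induction hypothesis applies.
The $r$th conditional cumulant of $x'\bD$ is also a form of degree $r$ in $x$ that is identified on the row space, so the same proof covers cumulants.

(ii) The zero set of a nonzero form has Lebesgue measure zero.

(iii) Let $P_\bW$ be the orthogonal projector onto $\ker\bW$.
Its trace is at least $q-T>0$, so $P_\bW\be_j\ne0$ with positive probability for some $j$.
Both $\bD=0$ and $\bD=P_\bW\be_j$ give $\bY=0$, but in the second case $\E[D_j^r]=\E\|P_\bW\be_j\|^{2r}>0$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Altonji, J. G., and R. L. Matzkin (2005). Cross section and panel data estimators for nonseparable models with endogenous regressors. \emph{Econometrica} 73.
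\item Arellano, M., and S. Bonhomme (2012). Identifying distributional characteristics in random coefficients panel data models. \emph{Review of Economic Studies} 79.
\item Beyhum, J., G. Dhaene, C. Pakel, and M. Weidner (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.
\item Bonhomme, S., K. Jochmans, W. K. Newey, and M. Weidner (2026). Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.
\item Botosaru, I., and J. L. Powell (2026a). Moments of random coefficients in short panels. arXiv:2608.31085.
\item Botosaru, I., and J. L. Powell (2026b). Correlated random coefficient distributions in linear panel models. arXiv:2605.21367.
\item Chamberlain, G. (1982). Multivariate regression models for panel data. \emph{Journal of Econometrics} 18.
\item Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. \emph{Econometrica} 60.
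\item Chen, Y., H. Jin, and Y. Ren (2026). Local polynomial estimation in irregular correlated random coefficient panel data models. arXiv:2610.32846.
\item Cheney, E. W. (1966). \emph{Introduction to Approximation Theory}. McGraw-Hill.
\item Chernozhukov, V., B. Deaner, Y. Gao, J. Hausman, and W. K. Newey (2026). Linear estimation of structural and causal effects for nonseparable panel data. arXiv:2607.28291.
\item Chernozhukov, V., I. Fern\'andez-Val, J. Hahn, and W. Newey (2013). Average and quantile effects in nonseparable panel models. \emph{Econometrica} 81.
\item Davezies, L., X. D'Haultf{\oe}uille, and L. Laage (2021). Identification and estimation of average causal effects in fixed effects logit models. arXiv:2105.00879.
\item DeVore, R. A., and G. G. Lorentz (1993). \emph{Constructive Approximation}. Springer.
\item Graham, B. S., and J. L. Powell (2012). Identification and estimation of average partial effects in ``irregular'' correlated random coefficient panel data models. \emph{Econometrica} 80.
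\item Hoderlein, S., and H. White (2012). Nonparametric identification in nonseparable panel data models with generalized fixed effects. \emph{Journal of Econometrics} 168.
\item Jain, A., R. Sen, W. Kong, A. Das, and A. Orlitsky (2023). Linear regression using heterogeneous data batches. arXiv:2309.01973.
\item Kong, W., and G. Valiant (2018). Estimating learnability in the sublinear data regime. \emph{Advances in Neural Information Processing Systems} 31.
\item Lee, S., and M. Weidner (2021). Bounding treatment effects by pooling limited information across observations. arXiv:2111.05243.
\item Lee, W. (2026). Identification and estimation of dynamic random coefficient models. arXiv:2505.01600.
\item Merlev\`ede, F., M. Peligrad, and E. Rio (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}. IMS.
\item Mundlak, Y. (1978). On the pooling of time series and cross section data. \emph{Econometrica} 46.
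\item Robins, J., L. Li, E. Tchetgen Tchetgen, and A. van der Vaart (2008). Higher order influence functions and minimax estimation of nonlinear functionals. In \emph{Probability and Statistics: Essays in Honor of David A. Freedman}. IMS.
\item Shearer, J. B. (1985). On a problem of Spencer. \emph{Combinatorica} 5.
\item Tian, K., W. Kong, and G. Valiant (2017). Learning populations of parameters. \emph{Advances in Neural Information Processing Systems} 30.
\item Young, D. (1953). On Richardson's method for solving linear systems with positive definite matrices. \emph{Journal of Mathematics and Physics} 32.
\end{list}

\end{document}
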